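\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\pf}{\noindent{\it Proof.\quad}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\rem}{\medskip\noindent{\sl Remark.}\quad}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\gsl}{\mathfrak{sl}}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\uq}{U_q(\slth)}
\newcommand{\uqc}{U_q(\gsl_2)}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pt}[1]{\langle #1\rangle}

\title{Level-$0$ structure of $\uq$-modules\\ of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

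\begin{abstract}
Jimbo, Kedem, Konno, Miwa and Petersen decomposed the level-$1$ integrable
modules of $\uq$ under a level-$0$ action, for transcendental $q$. We extend
their theorem to every level $k$ and every $q$ that is not a root of unity.
The irreducible constituents are labelled by restricted paths and partitions,
and their highest weight vectors are explicit images of Macdonald polynomials.
At $q=1$ the construction gives the Yangian action conjectured by Bouwknegt,
Ludwig and Schoutens. We also prove that for $k\ge2$ these modules do not
extend to the quantum toroidal algebra.
\end{abstract}

\section{Introduction}

The subject of this article is a second action of $\uq$, of level $0$, on its
own integrable highest weight modules. At level $1$ such an action was defined
by Jimbo, Kedem, Konno, Miwa and Petersen~\cite{J1,J2}. For transcendental $q$
with $0<|q|<1$ they proved that
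\[
V(\Lambda_i)=\bigoplus_{N\equiv i\ (2)}\ \bigoplus_{l(\lambda)\le N}W_{\lambda,N},
\]
where $W_{\lambda,N}$ is an irreducible tensor product of evaluation modules.
Its highest weight vector $\omega_{\lambda,N}$ is a Macdonald polynomial in the
bosonic oscillators.

We prove the corresponding statement at all levels. Let
$\Lambda=(k-m)\Lambda_0+m\Lambda_1$ and $i\equiv m \pmod 2$. Let $\Pi_N$ be the
set of paths of length $N$ from $0$ to $m$ in $\{0,\dots,k\}$. To each path $p$
we attach a map $\xi_p:V(\Lambda_i)\to V(\Lambda)$ which commutes with $e_0$ and
with $\uqc$. Whenever $q$ is not a root of unity we obtain
\begin{equation}\label{main}
V(\Lambda)=\bigoplus_{N}\ \bigoplus_{p\in\Pi_N}\ \bigoplus_{l(\lambda)\le N}
\xi_p(W_{\lambda,N}),\qquad \xi_p(W_{\lambda,N})\simeq W_{\lambda,N}.
\end{equation}
This defines a level-$0$ action on $V(\Lambda)$. It preserves the span of the
$N$-spinon states, and its highest weight vectors span the fully polarized
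states. For this action together with the level-$k$ generator $e_0$, the module
$V(\Lambda)$ is a successive extension of quotients of $V(\Lambda_i)$.

The problem comes from conformal field theory, where the Yangian acts on the
level-$1$ modules of $\slth$~\cite{HHTBP,BPS,BLS1}. Bouwknegt, Ludwig and
Schoutens~\cite[\S3]{BLS2} defined a Yangian action on two-spinon states at
level $k$. They conjectured that it extends to all states, is completely
reducible, and has the fully polarized states as highest weight vectors. The
resulting character formula was proved in~\cite{NY,ANOT}, along with
decompositions of the crystal, but without an action. Later work went in two
directions. The level-$1$ theory was extended to $\widehat{\gsl}_n$ and related to
the quantum toroidal algebra~\cite{STU,T,Mi}. At higher level, actions were found
on modules of $\widehat{\mathfrak{gl}}_n$, that is, after tensoring $V(\Lambda)$
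with a bosonic Fock space~\cite{U,TU,Mi}. Uglov~\cite[\S1.2]{U} records the case
of $V(\Lambda)$ itself as open, and we know of no later solution.

The character formula of~\cite{NY} is an input to our proof. On its own it gives
only an abstract isomorphism of graded $\uqc$-modules. What is new in
\eqref{main} is the position of the constituents in $V(\Lambda)$ and their
relation to $e_0$ and to the vertex operators. The closest earlier result in this
respect is due to Kato and Loktev~\cite{KL}, who filter $V(\Lambda)$ at $q=1$ by
global Weyl modules with restricted Kostka polynomials as multiplicities; see
also~\cite{CK}, and~\cite{FJK} for level $1$. Our spinon filtration is dual to
theirs, and the use of thick Demazure modules comes from these papers.

One may ask for more, namely that the two actions generate an action of the
quantum toroidal algebra, as in~\cite{STU,TU}. We show that this is impossible for
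every $\Lambda$ of level $k\ge2$, whichever level-$0$ action is chosen. The paper is
confined to $\slth$. The direct analogue of~\eqref{main} is false for
$\widehat{\gsl}_3$ (see the end of Section~\ref{sec:dec}).

The text is arranged as follows. Section~\ref{sec:one} recalls the level-$1$
theory and removes the restrictions on $q$. Section~\ref{sec:maps} introduces the
maps $\xi_p$. The main result, Theorem~\ref{thm:main}, and its Yangian version are
proved in Section~\ref{sec:dec}. Section~\ref{sec:tor} treats the toroidal
algebra. Two appendices state the facts we use on global bases and on loop weights.

Unless $q=1$ is specified, $q$ is a non-zero complex number and not a root of unity.

\section{Level-$1$ modules}\label{sec:one}

\subsection{Notation}

The algebra $U=\uq$ has generators $e_j,f_j,t_j=q^{h_j}$ $(j=0,1)$ and $q^d$, with
\[
\Delta(e_j)=e_j\otimes1+t_j\otimes e_j,\qquad
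\Delta(f_j)=f_j\otimes t_j^{-1}+1\otimes f_j .
\]
Omitting $q^d$ gives $U'$. Let $U^+$ and $U^-$ be generated by the $e_j$ and by the
$f_j$, and put
\[
\uqc=\langle e_1,f_1,t_1^{\pm1}\rangle,\qquad
\cP^+=\langle\uqc,e_0\rangle,\qquad \cP^-=\langle\uqc,f_0\rangle .
\]

Fix $k\ge1$, $0\le m\le k$ and $i\in\{0,1\}$ with $i\equiv m\pmod2$. Set
\[
\Lambda=(k-m)\Lambda_0+m\Lambda_1,\qquad V=V(\Lambda),\qquad H=V(\Lambda_i).
\]
The integers $M,N$ are always congruent to $i$ modulo $2$. The \emph{degree} and
the \emph{weight} of a vector are the eigenvalues of $-d$ and $h_1$. The highest
weight vector $v_\Lambda$ has degree $0$, and $\ch$ is the trace of $x^{-d}y^{h_1}$.
As a $U^-$-module,
\begin{equation}\label{pres}
V=U^-/(U^-f_0^{k-m+1}+U^-f_1^{m+1}).
\end{equation}
It carries a non-degenerate symmetric form with $(v_\Lambda,v_\Lambda)=1$, for which
$e_j$ is adjoint to $f_j$ and the $q^h$ are self-adjoint.

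A \emph{level-$0$ action} on $V$ is an action of $U'$ with $t_0t_1=1$ that preserves
the degree and agrees with the given action on $\uqc$. We write its additional
generators as $\dot e_0,\dot f_0$. The symbols $e_0,f_0,\cP^\pm$ always refer to the
original action.

\subsection{Spinons}

Let $V_{\rm aff}$ be the affinization of the two-dimensional module, with basis
$v_{\varepsilon,n}$ $(\varepsilon=\pm,\ n\in\Z)$ as in~\cite{J2}. A \emph{spinon} of
level $k$ is a family of operators $\Phi_{\varepsilon,n}:V(\mu)\to V(\mu')$ between
level-$k$ modules such that
$u\otimes v_{\varepsilon,n}\mapsto\Phi_{\varepsilon,n}u$ is $U$-linear. Let $\cS_NV$
be the span of all vectors
\begin{equation}\label{states}
\Phi^{(1)}_{\varepsilon_1,n_1}\cdots\Phi^{(N)}_{\varepsilon_N,n_N}v_{k\Lambda_0}\in V,
\end{equation}
where the $\Phi^{(j)}$ are composable spinons. The state~\eqref{states} is
\emph{fully polarized} if all $\varepsilon_j=+$.

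Let $\cF_NV$ be the largest graded $\cP^+$-submodule of $V$ whose weights are at most
$N$. It vanishes for $N<0$. Since $e_0,e_1,f_1$ kill $v_{k\Lambda_0}$, the space
$v_{k\Lambda_0}\otimes V_{\rm aff}^{\otimes N}$ is $\cP^+$-stable. Hence $\cS_NV$ is
$\cP^+$-stable, and
\begin{equation}\label{SF}
\cS_NV\subset\cF_NV .
\end{equation}
At level $1$ the vector $v_{\Lambda_0}$ is itself a two-spinon state, so
$\cS_{N-2}H\subset\cS_NH$.

\subsection{The level-$0$ action}

The following statements are established in~\cite{J1} and~\cite[\S\S2--3]{J2} for
$0<|q|<1$. We write $z=(z_1,\dots,z_N)$.

\medskip\noindent(a)
There are power series $F_\varepsilon(z)$, $\varepsilon\in\{\pm\}^N$, whose
coefficients span $\cS_NH$. They are the generating series of~\eqref{states} times an
explicit scalar series. If $\cE_N$ is the graded dual of $\C[z]$, they define a map
\[
\rho_N:(\C^2)^{\otimes N}\otimes\cE_N\to H,\qquad
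v_\varepsilon\otimes\phi\mapsto\phi(F_\varepsilon).
\]

\noindent(b)
The Cherednik operators $Y_1^{\pm1},\dots,Y_N^{\pm1}$ on $\C[z]$ commute, preserve
degrees, and have matrix entries in $\Z[q^{\pm1}]$. Let $\hat Y_j$ be their
transposes and let $\pi_j$ denote action on the $j$-th factor $\C^2$. With $\uqc$
acting through the opposite coproduct, the formulas
\begin{align*}
\dot e_0&=\sum_jq^{N-1}\hat Y_j^{-1}\,\pi_j(f_1)\pi_{j+1}(t_1^{-1})\cdots\pi_N(t_1^{-1}),\\
\dot f_0&=\sum_jq^{1-N}\hat Y_j\,\pi_1(t_1)\cdots\pi_{j-1}(t_1)\pi_j(e_1)
\end{align*}
make the source of $\rho_N$ a $U'$-module. There is a unique level-$0$ action on $H$
for which all $\rho_N$ are linear.

\medskip\noindent(c)
Put $\gamma=\prod_{j<j'}(z_j-q^2z_{j'})$ and let $P_\lambda=P_\lambda(z;q^4,q^2)$ be
the Macdonald polynomial. Then
$F_{+\cdots+}=\gamma\sum_{l(\lambda)\le N}P_\lambda\,\omega_{\lambda,N}$. The
polynomial $\gamma P_\lambda$ is an eigenvector of $\prod_j(1-q^NY_j^{-1}u)$ with
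eigenvalue
\[
\Delta_{\lambda,N}(u)=\prod_{j=1}^N(1-q^{1-2r_j}u),\qquad r_j=2\lambda_j+N-j .
\]
In the bosonic realization, $\omega_{\lambda,N}$ is a power of $-q$ times a Macdonald
function in the oscillators, applied to an extremal vector. It is a non-zero level-$0$
highest weight vector with Drinfeld polynomial $\Delta_{\lambda,N}$, weight $N$ and
degree $|\lambda|+(N^2-i)/4$.

\medskip
In particular $\omega_N=\omega_{\emptyset,N}$ is the extremal vector of weight $N$.
The Demazure modules and thick Demazure modules
\[
D_N=\cP^+\omega_N,\qquad D^N=\cP^-\omega_N=U^-\omega_N
\]
satisfy $D_N\subset D_{N+2}$, $\bigcup_ND_N=H$, $D^{N+2}\subset D^N$ and $D^i=H$.

\begin{prop}
Statements {\rm(a)--(c)} hold for every $q$ that is not a root of unity.
\end{prop}

\pf
Use the bosonic basis of $H$. The matrix elements of $e_j,f_j$ and of the spinons, and
the coefficients of $F_\varepsilon$ and of the Macdonald polynomials, are rational
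functions of $q$ with poles only at $0$ and at roots of unity. Fix any other value
$q_0$. At $q_0$ the space $\cS_NH$ is $\cP^+$-stable and contains $\omega_N$, so it
contains $D_N$. The coefficients of the $F_\varepsilon$ therefore span $H$ at $q_0$.
In each degree choose a basis among them.

By (b) for transcendental $q$, the operators $\dot e_0,\dot f_0$ send each coefficient
to a $\Z[q^{\pm1}]$-linear combination of coefficients. Their matrices in the chosen
basis are thus rational in $q$ and regular at $q_0$. All the identities in (b) and (c)
now specialize to $q_0$.
\qed

\subsection{Irreducibility}

Let $n_1,\dots,n_s$ be the multiplicities of the distinct entries of
$(\lambda_1,\dots,\lambda_N)$, zero included. They are the lengths of the maximal runs
of consecutive integers among the $r_j$. By Appendix~\ref{app:loop}, the irreducible
module with Drinfeld polynomial $\Delta_{\lambda,N}$ is a tensor product
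\[
L_{\lambda,N}=W_{n_1}(a_1)\otimes\cdots\otimes W_{n_s}(a_s)
\]
of evaluation modules of dimensions $n_j+1$, one for each run. The $L_{\lambda,N}$ are
pairwise non-isomorphic. Taking the coefficient of $w^N$ in
$\prod_{n\ge0}(1-wyx^n)^{-1}(1-wy^{-1}x^n)^{-1}$ in two ways, we find
\begin{equation}\label{chi}
\sum_{l(\lambda)\le N}x^{|\lambda|}\operatorname{tr}_{L_{\lambda,N}}y^{h_1}
=\chi_N:=\sum_{a+b=N}\frac{y^{a-b}}{(x;x)_a(x;x)_b}.
\end{equation}
We also use the formula $\ch H=\sum_Nx^{(N^2-i)/4}\chi_N$ of~\cite{BPS,BLS1,NY}.

Let $W_{\lambda,N}\subset H$ be the level-$0$ submodule generated by
$\omega_{\lambda,N}$.

\begin{prop}\label{prop:one}
We have $W_{\lambda,N}\simeq L_{\lambda,N}$ and $H=\bigoplus_{\lambda,N}W_{\lambda,N}$.
\end{prop}

\pf
Each $L_{\lambda,N}$ is a composition factor of $H$ in the degree of
$\omega_{\lambda,N}$. By the character formula each occurs exactly once, and there are
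no others.

Let $\cE'$ be the generalized eigenspace of $\prod_j(1-q^N\hat Y_j^{-1}u)$ with
eigenvalue $\Delta_{\lambda,N}$, in the component of $\cE_N$ that pairs with
$\gamma P_\lambda$. Choose $\phi\in\cE'$ with $\phi(\gamma P_\lambda)=1$. It kills
$\gamma P_\mu$ for $\mu\ne\lambda$, so
$\omega_{\lambda,N}=\rho_N(v_+^{\otimes N}\otimes\phi)$. Thus $W_{\lambda,N}$ is a
subquotient of $(\C^2)^{\otimes N}\otimes\cE'$. Triangularizing the $\hat Y_j$ on $\cE'$
filters this module by tensor products of two-dimensional modules whose Drinfeld
polynomials have product $\Delta_{\lambda,N}$. Hence, if $L_{\mu,M}$ is a composition
factor of $W_{\lambda,N}$, then $\Delta_{\mu,M}$ divides $\Delta_{\lambda,N}$
(Appendix~\ref{app:loop}).

The set $\{r_j\}$ of $(\mu,M)$ is therefore contained in that of $(\lambda,N)$. On the
other hand
\[
\sum_j(2r_j+1)=4|\lambda|+N^2=4\deg\omega_{\lambda,N}+i .
\]
The terms are positive and the two degrees are equal, so the two sets coincide. This
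shows that $W_{\lambda,N}$ is irreducible. A sum of non-isomorphic irreducible
submodules is direct, and it equals $H$ by the character formula.
\qed

\subsection{The spinon filtration}

Set $H^{[N]}=\bigoplus_\lambda W_{\lambda,N}$.

\begin{lem}\label{lem:filt}
We have $\bigoplus_{M\le N}H^{[M]}=\cS_NH=\cF_NH=(D^{N+2})^\perp$.
\end{lem}

\pf
Each of the four spaces is contained in the next. The first inclusion follows from (a)
and (b), and the second is~\eqref{SF}. The third holds because $\cF_NH$ is
$\cP^+$-stable and has no vector of weight $N+2$. The character of the last space is
$\sum_{M\le N}\ch(D^M/D^{M+2})$. By~\eqref{chi} it is enough to prove the
coefficientwise bound
\[
\ch(D^M/D^{M+2})\le x^{(M^2-i)/4}\chi_M .
\]

By (G2) of Appendix~\ref{app:gl} we may check this at $q=1$, where
$\cP^-=U(\gsl_2[t^{-1}])$ and the bound is known~\cite{KL}. We recall the reason. In the
Frenkel--Kac realization, the weight $M+2$ subspace of $H$ is generated from
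$\omega_{M+2}$ by $h\otimes t^{-1}\C[t^{-1}]$, so it lies in $D^{M+2}$. Thus
$e\otimes\C[t^{-1}]$ kills the generator of $D^M/D^{M+2}$. This module is then a
quotient of the global Weyl module ${\rm Sym}^M(\C^2[t^{-1}])$~\cite{CP01,FL}, whose
character is $\chi_M$.
\qed

\begin{lem}\label{lem:socle}
Let $u\in\cF_NH/\cF_{N-2}H$. If $e_1u=0$ and $\cP^+u$ is concentrated in one degree,
then $u$ is a multiple of $\omega_N$.
\end{lem}

\pf
Assume $u\ne0$. Since $\cF_{N-2}H=(\cP^-\omega_N)^\perp$, some element of $\cP^+u$ pairs
non-trivially with $\omega_N$. So $u$ has the degree of $\omega_N$. By
Lemma~\ref{lem:filt} the component of that degree is $W_{\emptyset,N}$, which is
irreducible over $\uqc$.
\qed

\section{Maps from level $1$ to level $k$}\label{sec:maps}

\subsection{Paths}

Let $\Pi_N$ be the set of sequences $p=(p_0,\dots,p_N)$ with
\[
p_0=0,\qquad p_N=m,\qquad |p_j-p_{j-1}|=1,\qquad 0\le p_j\le k .
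\]
The energy of $p$ is
\begin{equation}\label{energy}
E(p)=\sum_{j:\ p_{j-1}=p_{j+1}<p_j}(N-j).
\end{equation}
Replacing $p$ by $(0,1,p_0,\dots,p_N)$ embeds $\Pi_N$ into $\Pi_{N+2}$. We call a path
\emph{reduced} if it is not obtained in this way.

Let $\{G(b)\}_{b\in B}$ be the lower global basis of $H$, and put
\[
B_\Lambda=\{b\in B\mid\varepsilon_1(b)=0,\ \varphi_1(b)=m,\ \varphi_0(b)\le k-m\}.
\]
Given the first two conditions, the last is equivalent to $\varepsilon_0(b)\le k-1$.
By (G3) of Appendix~\ref{app:gl} there is a bijection
\begin{equation}\label{bp}
\Pi_N\longrightarrow\{b\in B_\Lambda\mid G(b)\in D_N\},\qquad p\mapsto b(p),
\qquad \deg b(p)=\frac{N^2-i}4-E(p).
\end{equation}
It is compatible with the embedding $\Pi_N\subset\Pi_{N+2}$.

\subsection{The maps $\xi_p$}

\begin{prop}\label{prop:xi}
For each $b\in B_\Lambda$ there is a unique $\cP^+$-linear map $\xi_b:H\to V$ such that
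\begin{equation}\label{xi}
(v_\Lambda,\xi_bG(b'))=\delta_{b,b'}\qquad(b'\in B).
\end{equation}
It lowers the degree by $\deg b$. The $\xi_b$ with $\deg b=n$ form a basis of the
$\cP^+$-linear maps $H\to V$ that lower the degree by $n$.
\end{prop}

\pf
Let $\xi$ be a homogeneous $\cP^+$-linear map. Since $V=U^-v_\Lambda$, it is determined
by the functional $\phi=(v_\Lambda,\xi(\cdot))$. This functional is supported in weight
$m$ and vanishes on $f_1H+e_0^{k-m+1}H$.

Conversely, write a homogeneous functional with these properties as $(w,\cdot)$. Then $w$
has weight $m$ and $e_1w=f_0^{k-m+1}w=0$. Integrability gives $f_1^{m+1}w=0$.
By~\eqref{pres}, $v_\Lambda\mapsto w$ extends to a $U^-$-linear map $V\to H$. It commutes
with $t_1$, and also with $e_1$ because $[e_1,U^-]\subset U^-\C[t_1^{\pm1}]$. Its
transpose is $\cP^+$-linear and has the given functional.

By (G1), the functionals in question have a basis consisting of those dual to $G(b)$,
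$b\in B_\Lambda$.
\qed

We write $\xi_p=\xi_{b(p)}$. Note that $\xi_p(\cF_NH)\subset\cF_NV$ for all $N$, by the
definition of $\cF_N$.

\begin{lem}\label{lem:ind}
The vectors $\xi_p(\omega_N)$, $p\in\Pi_N$, are linearly independent.
\end{lem}

\pf
If $\sum c_p\xi_p$ kills $\omega_N$, it kills $D_N=\cP^+\omega_N$. By~\eqref{bp} it then
kills every $G(b(p))$ with $p\in\Pi_N$, and~\eqref{xi} gives $c_p=0$.
\qed

\subsection{Relation to spinons}

\begin{prop}\label{prop:spin}
We have $\xi_b(\cS_NH)\subset\cS_NV$ for all $b\in B_\Lambda$ and all $N$.
\end{prop}

\pf
Let $V'=V((k-1)\Lambda_0)$, with highest weight vector $v'$. If $\eta:V'\otimes H\to V$
is $U'$-linear and lowers the degree by $n$, then
\[
\xi(u)=q^{(1-k)\deg u}\,\eta(v'\otimes u)
\]
is $\cP^+$-linear. The assignment $\eta\mapsto\xi$ is injective, because $v'\otimes H$
generates $V'\otimes H$. By the tensor product rule for crystals, the space of such $\eta$
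has dimension $\#\{b\in B_\Lambda\mid\deg b=n\}$. Proposition~\ref{prop:xi} then shows
that every $\xi_b$ arises from some $\eta$.

Let $\Phi$ be a spinon of level $1$. Decompose $V'\otimes V(\Lambda_0)$ and
$V'\otimes V(\Lambda_1)$ into irreducible modules. The blocks of $1\otimes\Phi$ are then
spinons of level $k$, up to shifts of the mode index. Moreover $v'\otimes v_{\Lambda_0}$
is the highest weight vector of a summand $V(k\Lambda_0)$. Hence
$\eta(v'\otimes\cS_NH)\subset\cS_NV$.
\qed

\section{Decomposition}\label{sec:dec}

\subsection{Independence}

The first step concerns a single layer of the spinon filtration.

\begin{prop}\label{prop:inj}
The maps $\xi_p$ induce an injection
\[
\Xi_N:\bigoplus_{p\in\Pi_N}\cF_NH/\cF_{N-2}H\longrightarrow\cF_NV/\cF_{N-2}V .
\]
\end{prop}

\pf
Lower the grading of the $p$-th summand by $\deg b(p)$. The kernel of $\Xi_N$ is then a
graded $\cP^+$-submodule. Suppose it is not zero. Its component of lowest degree is killed
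by $e_0$, so it is $\cP^+$-stable. Choose in it a vector $u=(u_p)\ne0$ with $e_1u=0$.
Lemma~\ref{lem:socle} applies to each $u_p$ and gives $u_p=c_p\omega_N$.

Thus $\sum c_p\xi_p(\omega_N)$ lies in $\cF_{N-2}V$. It has weight $N$, so it is zero.
Lemma~\ref{lem:ind} gives $c_p=0$ for all $p$, a contradiction.
\qed

\subsection{Characters}

The second step uses the spinon character formula, conjectured in~\cite{BLS2} and proved
in~\cite[Theorem 6]{NY} and~\cite{ANOT}:
\begin{equation}\label{NY}
\ch V(\Lambda)=\sum_N\sum_{p\in\Pi_N}x^{E(p)}\chi_N .
\end{equation}
We arrive at the main result.

\begin{thm}\label{thm:main}
Let $q$ be non-zero and not a root of unity, and let $\Lambda$ be a dominant integral
weight of level $k\ge1$. For $p\in\Pi_N$ the map $\xi_p$ is injective on $W_{\lambda,N}$,
and
\[
V(\Lambda)=\bigoplus_N\ \bigoplus_{p\in\Pi_N}\ \bigoplus_{l(\lambda)\le N}\xi_p(W_{\lambda,N}).
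\]
There is a unique level-$0$ action on $V=V(\Lambda)$ for which all these embeddings are
linear. It has the following properties.
\begin{enumerate}
\item[\rm(i)] The summand $\xi_p(W_{\lambda,N})$ is irreducible and isomorphic to
$W_{n_1}(a_1)\otimes\cdots\otimes W_{n_s}(a_s)$. It has degree $|\lambda|+E(p)$, highest
weight vector $\xi_p(\omega_{\lambda,N})$ and Drinfeld polynomial $\Delta_{\lambda,N}$.
\item[\rm(ii)] The space $\cS_NV$ equals $\cF_NV$ and is the sum of the summands whose path
has length at most $N$. The vectors $\xi_p(\omega_{\lambda,N})$, with $p\in\Pi_N$ and
$l(\lambda)\le N$, form a basis of the span of the fully polarized $N$-spinon states.
\item[\rm(iii)] List the reduced paths as $p^1,p^2,\dots$, with lengths
$N_1\le N_2\le\cdots$, and put $V^j=\xi_{p^1}(H)+\cdots+\xi_{p^j}(H)$. The $V^j$ exhaust $V$
and are stable under $e_0$ and the level-$0$ action. The map $\xi_{p^j}$ induces an
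isomorphism $H/\cF_{N_j-2}H\simeq V^j/V^{j-1}$ that commutes with both.
\end{enumerate}
\end{thm}

\pf
Consider the map
\[
\Xi=\sum\xi_p:\ \bigoplus_N\bigoplus_{p\in\Pi_N}H^{[N]}\longrightarrow V .
\]
Let $u\ne0$ be in the source, and let $M$ be the largest $N$ for which $u$ has a non-zero
component. Lemma~\ref{lem:filt} and Proposition~\ref{prop:inj} give
\begin{equation}\label{top}
\Xi(u)\in\cF_MV,\qquad\Xi(u)\notin\cF_{M-2}V .
\end{equation}
In particular $\Xi$ is injective. By (c) and~\eqref{bp}, the degree of
$\xi_p(W_{\lambda,N})$ is $|\lambda|+E(p)$. By~\eqref{chi}, the character of the image is
the right hand side of~\eqref{NY}. So $\Xi$ is bijective. This gives the decomposition and
the action, and (i) follows from Proposition~\ref{prop:one}.

The description of $\cF_NV$ in (ii) is a consequence of~\eqref{top}.
Lemma~\ref{lem:filt} and Proposition~\ref{prop:spin} then give $\cF_NV\subset\cS_NV$, and
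\eqref{SF} gives equality. The weight $N$ subspace of $\cF_NV$ has the basis
$\xi_p(\omega_{\lambda,N})$. The weight $N$ subspace of $\cS_NV$ is spanned by the fully
polarized states. This proves (ii).

For (iii), put $V[j]=\xi_{p^j}\bigl(\bigoplus_{N\ge N_j}H^{[N]}\bigr)$. Every path comes from
a unique reduced path, which has the same map $\xi_p$. Hence $V=\bigoplus_jV[j]$, and
$\xi_{p^j}$ is a level-$0$ isomorphism from $\bigoplus_{N\ge N_j}H^{[N]}$ onto $V[j]$. By (ii),
\[
\xi_{p^j}(\cF_{N_j-2}H)\subset\cF_{N_j-2}V\subset V[1]\oplus\cdots\oplus V[j-1].
\]
Therefore $V^j=V[1]\oplus\cdots\oplus V[j]$. Since each $\xi_p$ commutes with $e_0$, (iii)
follows.
\qed

For $k=1$ there is one path of each length, and $\xi_p$ is the identity. The theorem is then
that of~\cite{J2}, with the assumptions of transcendence and $|q|<1$ removed.

\subsection{The Yangian}

At $q=1$ the Yangian $Y(\gsl_2)$ acts on $H$, and $H=\bigoplus W_{\lambda,N}$ with irreducible
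summands $W_{\lambda,N}\subset\cS_NH$~\cite{HHTBP,BPS,BLS1}. Their degrees and
$\gsl_2$-characters are as above, and Jack polynomials replace the Macdonald polynomials.
These are the only properties of the level-$0$ action used from Lemma~\ref{lem:filt} onwards.
The same proofs therefore give the following.

\begin{thm}
Theorem~\ref{thm:main} holds for the integrable highest weight modules of $\slth$, with
$Y(\gsl_2)$ and its evaluation modules in place of the level-$0$ quantum affine algebra and
its evaluation modules.
\end{thm}

This action extends the one in~\cite{BLS2}. To see this, take $\Lambda=k\Lambda_0$. The paths
$(0,1,0,\dots,1,0)$ all give the same map $\xi$, which is therefore Yangian-linear on all of
$H$. Let $\phi(w)$ denote the spin-$\frac12$ chiral vertex operators, of dimension
$\Delta=3/(4k+8)$, and set
\[
\Psi_k=(w_2-w_1)^{2\Delta}\phi(w_2)\phi(w_1)v_{k\Lambda_0}.
\]
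The component of $\Psi_k$ along $v_{k\Lambda_0}$ is a constant multiple of the invariant
tensor. For $n\ge0$ the current $J^a_n$ acts on $\Psi_k$ as $w_1^nt_1^a+w_2^nt_2^a$, where
$t_j^a$ acts on the $j$-th spin index. These two properties determine $\Psi_k$ up to a scalar,
so $\xi(\Psi_1)$ is a non-zero multiple of $\Psi_k$. On two-spinon states our generators are
thus the level-$1$ differential operators conjugated by $(w_2-w_1)^{1/2-2\Delta}$. These are
the operators (3.3), (3.6) of~\cite{BLS2}, up to an automorphism $Q_1\mapsto Q_1+cQ_0$.

\rem
For $\widehat{\gsl}_3$, the module $V(2\Lambda_0)$ is not a sum of level-$1$ constituents, even
as a graded $\gsl_3$-module. Its degree $2$ component is $27+8+8+1$, of dimension $44$. The
level-$1$ constituents have the characters of border strips~\cite{T}. One with the highest
weight of $27$ has columns of heights $1,1,2,2$ in some order, besides columns of height $3$.
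Deleting the latter and joining the pieces gives an $\gsl_3$-summand. Up to reversal, the orders
$1122$, $1212$ and $1221$ give dimensions $45$, $55$ and $64$, while $2112$ gives $27+10$. None
of these fits.
\qed

\section{Toroidal relations}\label{sec:tor}

\subsection{Toroidal extensions}

We use the notation $\tau=q^{-2}$, $\psi_b(z)$ and $\pt b$ of Appendix~\ref{app:loop}. A
\emph{toroidal extension} of $V$ consists of numbers $s,s'$ with $ss'\tau=1$ and currents
$X_j^\pm(z)$, $K_j^\pm(z)$ $(j=0,1)$ on $V$ with the following properties.
\begin{enumerate}
\item[(T1)] For each $j$ they are the Drinfeld currents of an action of $U'$ with trivial
central element. Their zero modes are $e_j,f_j,t_j^{\pm1}$. The modes of $X_j^\pm$ have affine
weight $\pm\alpha_j$, and those of $K_j^\pm$ have affine weight $0$.
\item[(T2)] All modes of $K_0^\pm$ and $K_1^\pm$ commute.
\item[(T3)] With denominators cleared, and with $K$ standing for either $K^+$ or $K^-$,
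\begin{align*}
K_j(z)X_j^\pm(w)&=\bigl(\psi_w(z)\psi_{w/\tau}(z)\bigr)^{\pm1}X_j^\pm(w)K_j(z),\\
K_{1-j}(z)X_j^\pm(w)&=\bigl(\psi_{sw}(z)\psi_{s'w}(z)\bigr)^{\mp1}X_j^\pm(w)K_{1-j}(z).
\end{align*}
\end{enumerate}
These are among the defining relations of the quantum toroidal algebra of type $\gsl_2$ at level
$(0,k)$, with $s=q_1^{-1}$ and $s'=q_3^{-1}$ in the notation of~\cite{FJMM}. They are symmetric in
the colours $0,1$ and in $s,s'$.

Suppose that such an extension is given. A joint generalized eigenvalue of $(K_0,K_1)$ is a pair
$R=(R_0,R_1)$ of elements of $\Z[\C^\times]$, which we call a loop weight. \emph{Lowering at
$(j,b)$} means subtracting $\pt b+\pt{b/\tau}$ from $R_j$ and adding $\pt{sb}+\pt{s'b}$ to
$R_{1-j}$. The next lemma is a standard argument from the theory of $q$-characters
(compare~\cite{FR,MY}).

\begin{lem}\label{lem:low}
{\rm(i)} If $X_j^-(w)$ has a non-zero block from the loop weight $R$ to $R'$, or $X_j^+(w)$ has
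one from $R'$ to $R$, then $R'$ is obtained from $R$ by lowering at some $(j,b)$.

{\rm(ii)} Suppose that $X_j^+(w)$ kills an eigenvector of loop weight $R$. Then $R_j$ is a
multiset. Lowering $R$ in colour $j$ along initial segments of the strings of $R_j$ gives loop
weights that occur, with multiplicities, in the corresponding affine weight spaces of $V$.
\end{lem}

\pf
Choose bases in which the $K$'s are triangular. A suitable corner entry $c(w)\ne0$ of the block
satisfies (T3) with the $K$'s replaced by their eigenvalues. The first relation takes the form
$(\alpha(z)+\beta(z)w)c(w)=0$, where $\alpha$ and $\beta$ are not both zero since $q^4\ne1$. So
$c(w)$ is a multiple of $\sum_{n\in\Z}(w/b)^n$ for some $b\ne0$. Setting $w=b$ in both relations
gives (i).

In (ii), the module generated by the eigenvector under the currents of colour $j$ is
finite-dimensional and has $L(R_j)$ as a quotient. By (i) its loop weights arise from $R$ by
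lowering in colour $j$. The points of lowering are determined by the $j$-th component, because the
elements $\pt b+\pt{b/\tau}$ are linearly independent. Now apply (L2) of Appendix~\ref{app:loop}.
\qed

\subsection{The highest loop weight}

Put $a=k-m$, and let $V_{r,r'}$ be the space of affine weight $\Lambda-r\alpha_0-r'\alpha_1$.
Counting words in $f_0,f_1$ and using~\eqref{pres}, we have
\begin{equation}\label{dims}
\begin{aligned}
&\dim V_{1,1}\le2,\quad\dim V_{1,2}\le3&&\text{always},\\
&\dim V_{1,1}\le1,\quad\dim V_{2,1}\le2&&\text{if }m=0,\\
&\dim V_{2,2}\le5&&\text{if }m=1,\\
&\dim V_{2,2}\le4&&\text{if }m=a=1 .
\end{aligned}
\end{equation}

\begin{lem}\label{lem:top}
After exchanging the colours or $s,s'$ and rescaling the spectral variables, we may assume that
$a\ge1$, $s=1$, $s'=\tau^{-1}$, and that $v_\Lambda$ has the loop weight
\[
R_0=\pt{\tau^{m+1}}+\cdots+\pt{\tau^{k}},\qquad R_1=\pt{\tau^0}+\cdots+\pt{\tau^{m-1}} .
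\]
\end{lem}

\pf
The spaces $V_{1,0}$ and $V_{0,1}$ have dimension at most $1$. So $R_0$ and $R_1$ are single
strings, of lengths $a$ and $m$. If $s^2=1$ or $s'^2=1$, we can arrange $s=1$ by exchanging $s,s'$
and, if necessary, changing the sign of the spectral variable of colour $1$. Call this the
degenerate case.

If $am=0$, we may take $m=0$. The loop weight of $V_{1,0}$ has the component $\pt s+\pt{s'}$ in
colour $1$. By~\eqref{dims} this is a single string. Hence $s/s'=\tau^{\pm1}$, which is the
degenerate case. A common rescaling finishes the proof.

Now let $a,m\ge1$. Rescale so that $R_0$ starts at $1$, and let $R_1$ start at $v$. Let $Z(v,m)$ be
the positive part of
\[
\pt v+\pt s+\pt{s'}-\pt{v\tau^m}-\pt{1/s}-\pt{1/s'} .
\]
Write $(c\,|\,b)$ for the result of lowering $R$ at $(0,c)$ and $(1,b)$. Apply
Lemma~\ref{lem:low} to $V_{1,0}$ and to $V_{0,1}$. It gives two lists of loop weights of $V_{1,1}$:
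\[
(1\,|\,b),\quad b\in Z(v,m),\qquad\text{and}\qquad(c\,|\,v),\quad c/v\in Z(1/v,a).
\]

The only possible common member is $(1\,|\,v)$. Indeed, suppose $(1\,|\,b)=(c\,|\,v)$ and put
$\sigma=1-\pt c$, $\sigma'=\pt b-\pt v$. Adding and subtracting the equations for the two
components gives
\[
(1+\pt s)(1+\pt{s'})(\sigma-\sigma')=0,\qquad(1-\pt s)(1-\pt{s'})(\sigma+\sigma')=0 .
\]
One of $s,s'$, say $s'$, has infinite order, so the factors $1\pm\pt{s'}$ can be cancelled. It
follows that $(1-\pt{s^2})\sigma=(1-\pt{s^2})\sigma'=0$. If $s^2\ne1$, this forces $c=1$ and $b=v$.
If $s=1$, we get $\sigma=\sigma'$, whose only other solution is $b=1$, $c=v$. But then
$1\in Z(v,m)$ requires $v=1$, so this is the same solution.

Suppose we are not in the degenerate case. Then $\{s,s'\}$ and $T=\{1/s,1/s'\}$ are disjoint. So
$Z(v,m)$ has at least one element, and at least two, counted with multiplicity, if $v\notin T$. If
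neither $v$ nor $1/v$ lies in $T$, then $(1\,|\,v)$ occurs once in each list and
$\dim V_{1,1}\ge2+2-1$. If $v\in T$, then $(1\,|\,v)$ is absent from the first list and
$1/v\notin T$, so $\dim V_{1,1}\ge1+2$. The case $1/v\in T$ is symmetric. Each case
contradicts~\eqref{dims}.

Hence $s=1$, and $Z(v,m)$ is the positive part of $\pt v+\pt{\tau^{-1}}-\pt{v\tau^m}-\pt\tau$. The
same count, with $T=\{\tau\}$, gives $\dim V_{1,1}\ge3$ unless $v\tau^m=\tau^{-1}$ or
$v^{-1}\tau^a=\tau^{-1}$. Exchanging the colours interchanges these two conditions. So we may take
$v=\tau^{-m-1}$, and rescale by $\tau^{m+1}$.
\qed

\subsection{Non-existence}

\begin{thm}
If $k\ge2$, then $V(\Lambda)$ has no toroidal extension, for any values of $s,s'$.
\end{thm}

\pf
Normalize as in Lemma~\ref{lem:top}, and denote multisets of powers of $\tau$ by their exponents.
Put $c_n=\pt{\tau^n}+\pt{\tau^{n-1}}$. Lowering at $(0,\tau^n)$ moves $c_n$ from $R_0$ to $R_1$, and
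lowering at $(1,\tau^n)$ moves it back. We may therefore describe a loop weight by the amount
$\theta$ moved from colour $0$ to colour $1$:
\[
R_0=\{m+1,\dots,k\}-\theta,\qquad R_1=\{0,\dots,m-1\}+\theta .
\]
We apply Lemma~\ref{lem:low} repeatedly.

\smallskip
{\it The case $m=0$.} Since $k\ge2$, the space $V_{2,0}$ is non-zero. It has $\theta=c_1+c_2$ and
$R_1=\{0,1,2\}+\{1\}$. So $c_1+c_2-c_0$ and $c_2$ occur in $V_{2,1}$. The space $V_{1,1}$ has
$\theta=c_1-c_0$ and $R_0=\{-1\}+\{2,\dots,k\}$, and $X_0^+$ kills it because $V_{0,1}=0$. So
$c_1-c_0+c_{-1}$ also occurs in $V_{2,1}$. This gives $\dim V_{2,1}\ge3$, contrary to~\eqref{dims}.

\smallskip
From now on let $m\ge1$. The space $V_{0,1}$ has $\theta=-c_0$ and $R_0=\{-1,0\}+\{m+1,\dots,k\}$.
So $c_{-1}-c_0$ occurs in $V_{1,1}$. It cannot be obtained by lowering in colour $1$ from the loop
weight $c_{m+1}$ of $V_{1,0}$. Hence $X_1^+$ kills its eigenvectors. Its component in colour $1$ is
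$\{-2\}+\{1,\dots,m-1\}$, and therefore
\[
\theta_*=c_{-1}-c_0-c_{-2}\quad\text{occurs in }V_{1,2}.
\]

{\it The case $m\ge2$.} The space $V_{0,2}$ has $\theta=-c_0-c_1$ and
$R_0=\{-1,0,1\}+\{0\}+\{m+1,\dots,k\}$. This gives the three loop weights $c_n-c_0-c_1$
$(n=-1,0,m+1)$ of $V_{1,2}$, all different from $\theta_*$. So $\dim V_{1,2}\ge4$, contrary
to~\eqref{dims}.

\smallskip
{\it The case $m=1$.} The space $V_{1,0}$ has $\theta=c_2$ and $R_1=\{0,1,2\}$. So $c_2-c_0-c_1$
occurs in $V_{1,2}$, as does $\theta_*$. Since $V_{0,2}=0$, both are highest loop weights of
composition factors of $\bigoplus_rV_{r,2}$ for the currents of colour $0$. Their components $R_0$
are
\[
\{-1,0\}+\{0\}+\{3,\dots,k\}\qquad\text{and}\qquad\{-3\}+\{0\}+\{2,\dots,k\}.
\]
Each string contributes one dimension to $V_{2,2}$. There are five strings if $k=2$ and six if
$k\ge3$. Both possibilities contradict~\eqref{dims}.
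\qed

\appendix

\section{Global bases}\label{app:gl}

The lower global basis of $H$ is defined over $\Z[q^{\pm1}]$. The following facts hold after
specializing $q$ to $1$ or to a non-zero number that is not a root of unity.

\medskip\noindent(G1)
The space $f_j^nH$ is spanned by the $G(b)$ with $\varepsilon_j(b)\ge n$, and $e_j^nH$ by those with
$\varphi_j(b)\ge n$~\cite[\S5]{K93}. The inclusions into these spans hold over $\Z[q^{\pm1}]$. After
specialization the dimensions agree, by complete reducibility under $e_j,f_j,t_j^{\pm1}$.

\medskip\noindent(G2)
An element of the global basis of $U^\pm$ sends an extremal global basis vector either to zero or to
some $G(b)$~\cite[\S8.2]{K94}; see also~\cite{K93b}. Hence $D^N=U^-\omega_N$ and
$D_N=U^+f_1^N\omega_N$ are spanned by subsets of the global basis that do not depend on $q$.

\medskip\noindent(G3)
Let $B_1=\{+,-\}$ be the perfect crystal of level $1$, and let $u_0$ be the highest element of
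$B(\Lambda_0)$. Under the isomorphism $B\simeq B(\Lambda_0)\otimes B_1^{\otimes N}$, the subset that
spans $D_N$ is $u_0\otimes B_1^{\otimes N}$~\cite{KMOU,KMOTU}. The inclusion $D_N\subset D_{N+2}$
corresponds to $u_0=u_0\otimes+\otimes-$. For $b=u_0\otimes s_1\otimes\cdots\otimes s_N$ put
$p_j=s_1+\cdots+s_j$. The energy formula and the tensor product rule read
\[
\deg b=\frac{N^2-i}4-E(p),\qquad
\varepsilon_1(b)=\max_{0\le j\le N}(-p_j),\qquad
\varepsilon_0(b)=\max\Bigl(0,\ \max_jp_j-1\Bigr),
\]
with $E(p)$ given by~\eqref{energy}. The weight of $b$ is $p_N$.

\section{Loop weights}\label{app:loop}

Put $\tau=q^{-2}$ and $\psi_b(z)=q(z-\tau b)/(z-b)$. Write $\pt b$ for the element of the group ring
$\Z[\C^\times]$ given by $b$. On a finite-dimensional $U'$-module of type $1$, each generalized
eigenvalue of the Drinfeld Cartan current has the form $\prod_b\psi_b(z)^{n_b}$. We record it as the
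\emph{loop weight} $\sum_bn_b\pt b$, and call it a multiset if all $n_b\ge0$. For a multiset $R$, let
$L(R)$ be the irreducible module with Drinfeld polynomial $\prod_b(1-bu)^{n_b}$.

A \emph{string} is a set $\{b,b\tau,\dots,b\tau^{n-1}\}$, and it \emph{starts} at $b$. Every multiset
$R$ is uniquely a sum of strings such that the union of two of them is never a string longer than
both. Their starting points form the positive part of $(1-\pt\tau)R$. We use the following results
of~\cite{CP91,FR}.

\medskip\noindent(L1)
The loop weights of a tensor product are the sums of the loop weights of the factors.

\medskip\noindent(L2)
The module $L(R)$ is a tensor product of evaluation modules, with one factor of dimension $n+1$ for
each string of length $n$. Its loop weights, with multiplicities, are obtained by choosing an initial
segment of each string and subtracting $\pt b+\pt{b/\tau}$ from $R$ for every $b$ in these segments.

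\medskip
In particular $L(\pt b)$ has the loop weights $\pt b$ and $-\pt{b/\tau}$. By (L1), the Drinfeld
polynomial of any composition factor of $\bigotimes_jL(\pt{b_j})$ divides $\prod_j(1-b_ju)$.

\end{document}
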